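# How Little Smoothing Does Generalized Indirect Inference Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized indirect inference smooths the simulated outcomes of a discrete choice model so that derivative-based optimizers can be used. Bruins, Duffy, Keane and Smith (2015) gave sufficient conditions on the bandwidth $\lambda$ for these optimizers to find the estimator. For quasi-Newton and trust-region routines they require $\lambda$ to be of larger order than $n^{-1/3}$. This paper finds the exact thresholds. Consider a nondegenerate overidentified model with light tails, $n$ individuals and $M$ simulations. If the population criterion has one stationary point in the starting region, then Gauss–Newton, trust-region and restarted quasi-Newton routines succeed from all starting values if and only if $nM\lambda/\log n\to\infty$. No jackknifing is needed, and $M$ may grow with $n$. If the region contains saddle points and $M$ is fixed, the exact condition for the trust-region routine is $n\lambda^3\to\infty$. For BFGS without restarts we show that $nM\lambda/\log^2 n\to\infty$ suffices, which leaves a gap of one logarithm.

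## 1 Introduction

Indirect inference chooses structural parameters so that simulated and observed data give similar estimates of an auxiliary model. With discrete outcomes, the resulting criterion is a step function. Generalized indirect inference (GII) replaces each simulated indicator by a smooth function with bandwidth $\lambda_n$. A large bandwidth biases the estimator, while a small one leaves a surface too rough to optimize.

Bruins, Duffy, Keane and Smith (2015, henceforth BDKS) analyze this trade-off. Their Theorem 5.5 shows that standard routines, started anywhere in a fixed region, return a point within $o_p(n^{-1/2})$ of the exact minimizer. It takes the number of simulations $M$ as fixed and, through their Proposition 5.1, requires
$$
n^{1-1/p_0}\lambda_n^{2l-1}/\log(\lambda_n^{-1}\vee n)\to\infty. \tag{1.1}
$$
Here $p_0$ measures the available moments, $l=1$ for Gauss–Newton, and $l=2$ for quasi-Newton and trust-region routines.

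The case $l=2$ makes the sample Hessian consistent. It conflicts with the usual bias condition $n^{1/2}\lambda_n\to0$, and so forces the use of a jackknife. It also seems far from practice. The first Monte Carlo experiment in BDKS runs a quasi-Newton routine successfully in two stages, at which $nM\lambda^3$ equals $0.27$ and $0.008$. The corresponding values of $nM\lambda$ are $300$ and $900$.

We show that $nM\lambda$ is the quantity that matters, unless the routine has to escape a saddle point. The table states the results for discrete outcomes, Gaussian shocks and sub-Gaussian covariates, with $N=nM$.

| Routine | Population criterion | BDKS | This paper |
|---|---|---|---|
| Gauss–Newton | one stationary point | (1.1), $l=1$ | iff $N\lambda_n/\log n\to\infty$ |
| Trust region | one stationary point | (1.1), $l=2$ | iff $N\lambda_n/\log n\to\infty$ |
| Restarted quasi-Newton | one stationary point | not treated | iff $N\lambda_n/\log n\to\infty$ |
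| BFGS, no restarts | strongly convex | (1.1), $l=2$ | if $N\lambda_n/\log^2n\to\infty$; only if $N\lambda_n/\log n\to\infty$ |
| Trust region | saddle points, $M$ fixed | (1.1), $l=2$ | iff $n\lambda_n^3\to\infty$ |

The "only if" statements use a nondegeneracy condition, which we verify for overidentified probit models. The sufficiency results in the first four rows extend to mixed outcomes and heavy tails. Under the moment conditions of BDKS, all four hold for bandwidths smaller than those that (1.1) allows even with $l=1$.

Two arguments do most of the work. The first shows that unmodified BFGS tolerates a small relative error in the gradient, although the perturbed criterion need not be convex. The second shows that, below the threshold, rare clusters of marginal individuals create spurious local minima.

Sections 2 and 3 describe the model and the estimator, and Section 4 states the results. Proofs are in the appendices. Limits refer to $n\to\infty$, and "w.p.a.1" means with probability approaching one. The letters $c$ and $C$ denote positive constants that may change from line to line.

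## 2 The model

We use the framework of BDKS (Section 5.1). An individual has covariates $x$ and shocks $\eta$, collected in $z=(x,\eta)$. The shocks are independent of $x$ and have a known distribution. The vector $x$ contains every exogenous regressor in the structural or auxiliary model. The parameter $\beta$ lies in a compact convex set $B\subset\mathbb R^d$.

Outcomes depend on finitely many linear indices, $\nu_s(z;\beta)=z'\gamma_s(\beta)$ and $\omega_j(z;\beta)=z'\tilde\gamma_j(\beta)$. Each coordinate of the smoothed outcome $y(z;\beta,\lambda)$ is a fixed linear combination of terms
$$
\omega(z;\beta)\prod_{s\in\mathcal S}K\big(\nu_s(z;\beta)/\lambda\big),
$$
where $\omega$ is one of the $\omega_j$ or the constant $1$, and $K$ is a cdf. At $\lambda=0$ the kernel is replaced by $\mathbf 1\{\nu_s\ge0\}$, which gives the true outcome. Outcomes are *discrete* if $\omega=1$ in every term.

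**Model 1** (probit). $y=\mathbf 1\{\tilde x'\beta+\eta\ge0\}$, where $\tilde x$ is a subvector of $x$ and $\eta\sim N(0,1)$.

**Model 2** (panel probit). $y_s=\mathbf 1\{\beta_1x_s+\sum_{j\le s}\beta_2^{\,s-j}\eta_j\ge0\}$ for finitely many periods $s$, with $\eta\sim N(0,I)$.

Multinomial, dynamic and selection models also have this form (BDKS, Section 5.2).

## 3 Generalized indirect inference

### 3.1 The estimator

Write $z_i^m=(x_i,\eta_i^m)$ for $i\le n$. The superscript $m=0$ refers to the data, generated at $\beta_0$, and $m=1,\dots,M$ to the simulations. We allow $M=M_n$ and put $N=nM$.

Let $t(z;\beta,\lambda)$ list the pairwise products of the coordinates of $(y,x)$, and define
$$
T_n^m(\beta,\lambda)=\frac1n\sum_{i=1}^n t(z_i^m;\beta,\lambda),\qquad T(\beta,\lambda)=\mathbb E\,t(z;\beta,\lambda).
$$
The auxiliary estimator is a smooth function $h$ of these statistics, as it is for a system of linear regressions. The data give $\hat\theta_n=h[T_n^0(\beta_0,0)]$. The binding function is $\theta(\beta)=h[T(\beta,0)]$, and $\theta_0=\theta(\beta_0)$.

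Fix a jackknife order $k\ge0$, a ratio $\delta\in(0,1)$ and weights $w_0,\dots,w_k$ that sum to one. The case $k=0$ means no jackknifing. With $\lambda_{nr}=\delta^r\lambda_n$, put
$$
\bar\theta_n(\beta)=\sum_{r=0}^k\frac{w_r}M\sum_{m=1}^M h[T_n^m(\beta,\lambda_{nr})],\qquad
\theta_n(\beta)=\sum_{r=0}^k w_r\,h[T(\beta,\lambda_{nr})].
$$

The GII estimator $\hat\beta_n$ minimizes $Q_n=\ell_n\circ\bar\theta_n$ over $B$. For the Wald estimator, $\ell_n(\theta)=\frac12(\theta-\hat\theta_n)'W_n(\theta-\hat\theta_n)$. For the likelihood ratio estimator, $\ell_n$ is minus the average auxiliary log-likelihood of the data. The population criterion is $Q=\ell\circ\theta$, where $\ell$ is the limit of $\ell_n$.

We write $\partial$ for derivatives in $\beta$, $\nabla$ for gradients, and $\dot h$ for the Jacobian of $h$.

### 3.2 Related literature

GII originates with Keane and Smith (2003). Later work has addressed the choice of bandwidth by changing the method. Frazier, Oka and Zhu (2019) differentiate through a change of variables. Forneron (2023) combines unsmoothed moments with a smoothed Jacobian and a grid search; his Gauss–Newton algorithm needs $O(\log n)$ iterations, with a bandwidth of larger order than $n^{-1/2}$. Forneron and Zhong (2023) prove convergence of Gauss–Newton without convexity when the moments are smooth. These papers do not determine when standard routines work on the GII criterion.

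The order $\log n/n$ is familiar as a *sufficient* bandwidth for uniform consistency. See Einmahl and Mason (2005) for kernel estimators, and Hong, Mahajan and Nekipelov (2015) for numerical derivatives of nonsmooth moments. Proposition 4.1 is a result of that type, proved by standard methods. Our main contributions are the results on the routines and the converses.

BFGS can fail on nonconvex functions (Dai, 2002; Mascarenhas, 2004; Diao, 2026). Dennis and Walker (1984) allow gradient errors in a local analysis, with a good initial Hessian. Xie, Byrd and Nocedal (2020) obtain global results after modifying the update. Our Lemma B.3 uses a step-length bound like theirs and the potential function of Byrd and Nocedal (1989), but leaves the algorithm unchanged.

The converses use the second-moment method for mixtures from minimax testing (Ingster and Suslina, 2003). The scale $n^{-1/3}$ at saddle points is the cube-root scale of Kim and Pollard (1990). Wang, Díaz and Jiang (2026) find spurious empirical minima near population saddles in a different, unsmoothed problem.

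## 4 Asymptotic and computational properties

### 4.1 A general framework

Let $\chi(u)=(1+|u|)^{-2}$, and define the envelopes
$$
\bar W=1+\max_j\sup_\beta|\omega_j(z;\beta)|,\qquad F=\bar W(\bar W+\|x\|)(1+\|z\|),
$$
with $\bar W=1$ for discrete outcomes. The next two assumptions are maintained throughout.

**Assumption L** (low-level conditions).

- **L1.** The $x_i$ are i.i.d. The $\eta_i^m$ are i.i.d. and independent of the $x_i$. The maps $\gamma_s$ and $\tilde\gamma_j$ are $C^2$.
- **L2.** $K$ is $C^2$, with $|\dot K(u)|+|\ddot K(u)|\le C(1+|u|)^{-3}$.
- **L3.** There are $a>0$ and a concave increasing bijection $\varphi$ of $[0,\infty)$ such that $e^{\varphi(F)}$ and $\Psi=F^2e^{a\varphi(F)}$ are integrable. For some integrable $\bar\Psi(x)$, and all $s$, $\beta$ and $\lambda\in(0,1]$,
$$
\mathbb E[\chi(\nu_s/\lambda)\mid x]\le C\lambda,\qquad \mathbb E[\Psi\chi(\nu_s/\lambda)\mid x]\le\lambda\bar\Psi(x).
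$$
- **L4.** Either $M_n$ is bounded or $\eta$ has moments of all orders.

**Assumption R** (regularity conditions).

- **R1.** $\beta_0\in\operatorname{int}B$, $\theta(\beta)\ne\theta_0$ for $\beta\ne\beta_0$, and $G=\partial\theta(\beta_0)$ has full column rank.
- **R2.** $T$, $\partial T$ and $\partial^2T$ are continuous on $B\times[0,1]$, and $h$ is $C^3$ near the range of $T$.
- **R3.** On a compact neighborhood of $\theta(B)$, $\ell_n\to_p\ell$ in $C^3$. The limit is uniquely minimized at $\theta_0$, and $U=\nabla^2\ell(\theta_0)$ is positive definite. Also $\nabla\ell_n(\hat\theta_n)=0$ w.p.a.1.
- **R4.** $\lambda_n\to0$, $M_n\to M_\infty\in\mathbb N\cup\{\infty\}$, $\log M_n+\log\lambda_n^{-1}=O(\log n)$, and $n^{1/2}[\theta_n(\beta_0)-\theta_0]\to0$.

The last part of R4 says that the smoothing bias is negligible. For $k=0$ it follows from $n^{1/2}\lambda_n\to0$, by (C.1) below. For $k\ge1$, BDKS obtain it from $n^{1/2}\lambda_n^{k+1}\to0$. They use the continuity in R2 in the proof of their Lemma D.1.

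Define
$$
\tau_n=\varphi^{-1}(\log N),\qquad
\epsilon_n=\Big(\frac{\log n}{N\lambda_n}\Big)^{1/2}+\frac{\tau_n}{N\lambda_n}+n^{-2/5}.
$$
Concavity gives $\tau_n\ge c\log n$. Hence $\epsilon_n\to0$ if and only if
$$
N\lambda_n/\tau_n\to\infty. \tag{4.1}
$$

**Proposition 4.1.** $\sup_{\beta\in B}\|\partial\bar\theta_n(\beta)-\partial\theta_n(\beta)\|=O_p(\epsilon_n)$.

*Remark 4.1.* BDKS (Section 4.3) conjecture that $nM$ can replace $n$ in (1.1) when $M$ grows. Proposition 4.1 confirms this for first derivatives, under L4 and for polynomially growing $M$.

### 4.2 Application to examples

*Light tails.* Suppose that outcomes are discrete, $\eta\sim N(0,I)$, $x$ is sub-Gaussian, and the coefficient vector of $\eta$ in each $\nu_s$ never vanishes. Then $F\le C(1+\|z\|^2)$. Integrating over $\eta$ in the direction of that vector gives L3 with $\varphi(u)=cu$ for small $c$. So (4.1) reads $N\lambda_n/\log n\to\infty$.

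*Polynomial tails.* Conditions L4–L6 of BDKS imply our L3 with $\varphi(u)=p\log(1+u)$ and $p=4p_0/3\ge8/3$. Indeed $F^{4/3}\le C\bar W(1+\|z\|)^3$, so their L6 gives $\mathbb EF^p<\infty$. Their L4 and L5 supply a component of $\eta$ that does not enter $\bar W$, enters $\nu_s$ with a coefficient bounded away from zero, and has a density of order $(1+|u|)^{-4}$. Choose $a$ with $2+ap\le8/3$ and integrate out that component. Condition (4.1) then reads
$$
N^{1-3/(4p_0)}\lambda_n\to\infty .
$$

*Smoothness.* In Models 1 and 2, the vector of indices given $x$ is Gaussian with a nonsingular covariance matrix. Derivatives of $T$ in $\beta$ can therefore be moved onto the Gaussian density. If $x$ has all moments, derivatives of every order are continuous on $B\times[0,1]$.

### 4.3 Near roots and the limiting distribution

Fix $q_0>Q(\beta_0)$ such that the starting region $B_0=\{\beta\in B:Q(\beta)\le q_0\}$ lies in $\operatorname{int}B$.

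**Assumption O** (optimization). $\beta_0$ is the only stationary point of $Q$ in $B_0$.

Let $\dot h_0=\dot h[T(\beta_0,0)]$ and $V=\dot h_0\,\mathbb E[\operatorname{var}(t(z;\beta_0,0)\mid x)]\,\dot h_0'$.

**Theorem 4.1** (near roots). *Suppose (4.1) holds. Then $n^{1/2}(\hat\beta_n-\beta_0)$ is asymptotically normal, with mean zero and variance*
$$
(1+M_\infty^{-1})\,(G'UG)^{-1}G'UVUG\,(G'UG)^{-1}.
$$
*Under Assumption O, uniformly in $\beta\in B_0$,*
$$
\|\beta-\hat\beta_n\|\le C\|\nabla Q_n(\beta)\|+O_p(\epsilon_nn^{-1/2}).
$$

For fixed $M$, this is the limiting distribution in BDKS (Theorem 5.1). The inequality shows that all stationary points of $Q_n$ in $B_0$ are asymptotically equivalent, however many there are.

### 4.4 Convergence of specific procedures

We consider three kinds of routine, specified in Appendix A.

- **LS.** A Wolfe line-search method in which, among any $s_0$ consecutive approximate Hessians, at least one has condition number at most $\bar\kappa$. Here $s_0$ and $\bar\kappa$ are fixed. This class contains steepest descent, and BFGS or DFP with periodic restarts. Under (4.1) it contains Gauss–Newton w.p.a.1, provided $\partial\theta$ has full column rank on $B_0$.
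- **TR.** The trust-region Newton method of Moré and Sorensen (1983).
- **QN.** BFGS with a Wolfe line search, a fixed positive definite initial matrix, and no restarts or safeguards.

Fix a tolerance $0<c_n=o(n^{-1/2})$. A routine stops once $\|\nabla Q_n\|\le c_n$. TR also requires the smallest eigenvalue of $\nabla^2Q_n$ to be at least $-c_n$.

Call a routine *reliable* if, w.p.a.1, it stops from every starting value in $B_0$, and its terminal value is within $o_p(n^{-1/2})$ of $\hat\beta_n$, uniformly over starting values and admissible steps. This is the property established in Theorem 5.5 of BDKS.

**Theorem 4.2** (derivative-based optimizers). *Suppose Assumption O and (4.1) hold.*

*(i) LS and TR are reliable. Their terminal error is $O_p(c_n+\epsilon_nn^{-1/2})$.*

*(ii) There is a constant $C$ such that, uniformly over starting values in $B_0$, all LS iterates from step $C\log n$ onward are within $O_p(c_n+\epsilon_nn^{-1/2})$ of $\hat\beta_n$. If $n^{1/2}c_n/\epsilon_n\to\infty$, the routine stops within $C\log n$ steps w.p.a.1, and is reliable.*

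*(iii) Part (ii) also holds for QN if $B_0$ is convex, $\nabla^2Q$ is positive definite on $B_0$, $\partial^2T$ is Lipschitz in $\beta$ uniformly in $\lambda$, and $\epsilon_n^2\log n\to0$.*

*Remark 4.2.* With light tails, $\epsilon_n^2\log n\to0$ means $N\lambda_n/\log^2n\to\infty$. With polynomial tails, it is implied by (1.1) with $l=1$. In either case there are unjackknifed bandwidths $\lambda_n=o(n^{-1/2})$ for which all three routines work, even with $M=1$.

*Remark 4.3.* The estimates in Appendix C are uniform in the bandwidth. Theorems 4.1 and 4.2 therefore hold for a data-dependent bandwidth $\hat\lambda_n\ge\lambda_n$, provided $\hat\lambda_n\to_p0$ and the bias condition holds in probability.

### 4.5 Failure below the threshold

The remaining results use a more specific design.

**Assumption S.** $\eta\sim N(0,I)$, and $x$ has all moments. The coefficient vector of $\eta$ in each $\nu_s$ is nonzero throughout $B$. The maps $\gamma_s$, $\tilde\gamma_j$ and $K$ are $C^3$, with $|\dddot K|\le C\chi$.

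Let $J_s(z;\beta)$ be the change in $\dot h[T(\beta,0)]\,t(z;\beta,0)$ when the indicator of $\nu_s\ge0$ is switched from $0$ to $1$, with everything else held fixed.

**Condition J$(\beta_*,v)$.** For every $u\ne0$ there are an index $s$ and a point $z^\circ$ in the support of $z$ such that $\nu_s(z^\circ;\beta_*)=0$, no other $\nu_{s'}(z^\circ;\beta_*)$ vanishes, and
$$
[u'\nabla\nu_s(z^\circ;\beta_*)]\,[v'J_s(z^\circ;\beta_*)]>0 .
$$

In words, whichever way $\beta$ moves, some marginal individual changes her choice in a way that raises $v'\theta$.

**Theorem 4.3** (spurious minima). *Suppose Assumption S holds.*

*(i) Suppose J$(\beta_0,v)$ holds with $v=U\zeta-UG(G'UG)^{-1}G'U\zeta$, for some $\zeta$ in the column space of $V$. If $\liminf N\lambda_n/\log n<\infty$, there is an $\varepsilon>0$ such that*
$$
\limsup_n\ \mathbb P\{Q_n\text{ has a local minimizer }\beta\in B_0\text{ with }\|\beta-\hat\beta_n\|\ge\varepsilon n^{-1/2}\}>0 .
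$$

*(ii) Suppose J$(\beta_*,\nabla\ell[\theta(\beta_*)])$ holds at some $\beta_*\in\operatorname{int}B$. There is an $a_0>0$ such that, if $N\lambda_n\le a_0\log n$, then w.p.a.1 $Q_n$ has a local minimizer within $2n^{-1/2}$ of $\beta_*$.*

A routine started at a local minimizer stops there. So no routine is reliable in case (i), and in case (ii) the output need not even be consistent. Combining Theorems 4.2 and 4.3 gives the exact threshold.

**Corollary 4.1.** *Suppose outcomes are discrete and $x$ is sub-Gaussian. Suppose Assumptions O and S hold, together with the instance of Condition J in Theorem 4.3(i). Then each of LS and TR is reliable if and only if*
$$
nM_n\lambda_n/\log n\to\infty .
$$

*Remark 4.4* (Condition J in the probit model). In Model 1, let $\theta$ be the coefficients in the regression of $y$ on $x$. Suppose $\dim x>d$, and that no nonzero linear combination of $x$ vanishes with positive probability. With $\Sigma_x=\mathbb Exx'$ and $\Phi$ the normal cdf,
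$$
J_1=\Sigma_x^{-1}x,\qquad \partial\theta(\beta)=\Sigma_x^{-1}\mathbb E[x\tilde x'\dot\Phi(\tilde x'\beta)],
$$
and $V$ is nonsingular. So the vector $v$ in Theorem 4.3(i) can be any solution of $G'v=0$, and nonzero solutions exist.

Now take any $\beta_*$ and any $v\ne0$ with $\partial\theta(\beta_*)'v=0$. For $u\ne0$, the variable $(\tilde x'u)(v'\Sigma_x^{-1}x)$ is almost surely nonzero, and it has mean zero under the weight $\dot\Phi(\tilde x'\beta_*)$. It is therefore positive at some $x^\circ$ in the support. Taking $\eta^\circ=-\tilde x^{\circ\prime}\beta_*$ verifies J$(\beta_*,v)$. For the Wald criterion this covers $\beta_0$ and every other stationary point of $Q$.

*Remark 4.5.* Some condition like J is needed. In the exactly identified probit model, with $k=0$ and $\dot K>0$, the matrix $\partial\bar\theta_n$ is nonsingular everywhere. Every stationary point of the Wald criterion is then a global minimizer, whatever the bandwidth.

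### 4.6 Saddle points

BDKS allow the starting region for TR to contain saddle points. In that case a cubic condition is unavoidable, but it needs neither the logarithm nor the factor $n^{1/p_0}$ in (1.1).

**Theorem 4.4** (saddle points). *Suppose Assumption S holds, $M_n$ is bounded, and $\ell_n-\ell=O_p(n^{-1/2})$ in $C^2$. Suppose every stationary point of $Q$ in $B_0$ has a nonsingular Hessian, and only $\beta_0$ is a local minimizer.*

*(i) If $n\lambda_n^3\to\infty$, then TR is reliable.*

*(ii) Suppose J$(\beta_*,\nabla\ell[\theta(\beta_*)])$ holds at a stationary point $\beta_*\ne\beta_0$ in $\operatorname{int}B_0$. If $\liminf n\lambda_n^3<\infty$, then TR is not reliable. Along a subsequence, with probability bounded away from zero, $Q_n$ has a local minimizer converging to $\beta_*$.*

## 5 Conclusion

In the designs of Corollary 4.1, Gauss–Newton, trust-region and restarted quasi-Newton routines work from every starting value exactly when $nM\lambda_n$ grows faster than $\log n$. This quantity is the order of the number of simulated individuals within a bandwidth of indifference. Consistency of the sample Hessian is not needed, except near saddle points.

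The results fall short of a complete characterization in two main respects. For BFGS without restarts, the range of $nM\lambda_n$ between $\log n$ and $\log^2n$ is open. For heavy-tailed designs, we have not shown that the factor $\tau_n$ in (4.1) is necessary.

## Appendix A. Details of optimization routines

Let $q$ be the objective, $u_s$ the current iterate and $g_s=\nabla q(u_s)$. A line-search method takes a step $p_s=u_{s+1}-u_s$ that is a positive multiple of $-H_s^{-1}g_s$, where $H_s$ is positive definite. The step must satisfy the Wolfe conditions
$$
q(u_{s+1})\le q(u_s)+a_1g_s'p_s,\qquad g_{s+1}'p_s\ge a_2g_s'p_s, \tag{A.1}
$$
for fixed $0<a_1<a_2<1$. Any such step is admissible, so strong Wolfe steps are included. Trial points outside $B$ are rejected. Admissible steps exist whenever the current level set lies in $\operatorname{int}B$.

Gauss–Newton uses $H_s=(\partial\bar\theta_n)'W_n\,\partial\bar\theta_n$. With $y_s=g_{s+1}-g_s$, BFGS uses
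$$
H_{s+1}=H_s-\frac{H_sp_sp_s'H_s}{p_s'H_sp_s}+\frac{y_sy_s'}{y_s'p_s}.
$$
A restart resets $H_s$ to $H_0$. Let $\cos_s$ be the cosine of the angle between $p_s$ and $-g_s$. It is at least the reciprocal of the condition number of $H_s$.

All these routines, and TR, never increase the objective. We use two published facts.

1. If $q$ is bounded below and has a Lipschitz gradient, then (A.1) implies $\sum_s\cos_s^2\|g_s\|^2<\infty$ (Nocedal and Wright, 2006, Theorem 3.2).
2. If $q$ is $C^2$ on an open set and the initial level set is compact, then TR reaches, or has as a limit point, a point with zero gradient and positive semidefinite Hessian (Moré and Sorensen, 1983, Section 4).

## Appendix B. Proofs of Theorems 4.1 and 4.2

### B.1 Preliminary results

Let $\Lambda_n=[\lambda_{nk},1]$, and define
$$
\Delta_n=\max_{1\le m\le M}\ \sup_{B\times\Lambda_n}\|T_n^m-T\|,\qquad Z_n=n^{1/2}[\bar\theta_n(\beta_0)-\hat\theta_n].
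$$
The first lemma is proved in Appendix C and does not require (4.1).

**Lemma B.1.** *$\Delta_n=O_p(n^{-2/5})$ and $Z_n\rightsquigarrow N[0,(1+M_\infty^{-1})V]$.*

By R2, $\theta_n\to\theta$ in $C^2(B)$. Hence $Q_n\to_pQ$ uniformly, and $\hat\beta_n\to_p\beta_0$. The next lemma compares $Q_n$ with a random criterion that is well behaved.

**Lemma B.2.** *Suppose (4.1) holds. Let*
$$
f_n(\beta)=\ell_n[\theta_n(\beta)+\bar\theta_n(\beta_0)-\theta_n(\beta_0)],
$$
*and let $\tilde\beta_n$ minimize $f_n$ over $B$. Then $f_n\to_pQ$ in $C^2(B)$, and*
$$
n^{1/2}(\tilde\beta_n-\beta_0)=-(G'UG)^{-1}G'UZ_n+o_p(1). \tag{B.1}
$$
*Moreover, for some $\hat\epsilon_n=O_p(\epsilon_n)$ with $\hat\epsilon_n\ge\epsilon_n$, w.p.a.1,*
$$
\|\nabla Q_n(\beta)-\nabla f_n(\beta)\|\le\hat\epsilon_n(\|\beta-\tilde\beta_n\|+n^{-1/2})\quad\text{for all }\beta\in B. \tag{B.2}
$$

*Proof.* Convergence in $C^2$ follows from R2, R3 and Lemma B.1. The function $Q$ is uniquely minimized at $\beta_0$, with Hessian $G'UG$ there. Since $\nabla\ell_n(\hat\theta_n)=0$, we have $n^{1/2}\nabla f_n(\beta_0)=G'UZ_n+o_p(1)$. Expanding the first-order condition gives (B.1).

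Write $f_n=\ell_n\circ\vartheta_n$, so that $\vartheta_n(\beta_0)=\bar\theta_n(\beta_0)$. Proposition 4.1 and the mean value inequality give $\|\bar\theta_n-\vartheta_n\|\le O_p(\epsilon_n)\|\beta-\beta_0\|$. Also,
$$
\|\nabla\ell_n(\bar\theta_n)\|\le O_p(1)\|\bar\theta_n-\hat\theta_n\|\le O_p(1)(\|\beta-\beta_0\|+n^{-1/2}).
$$
Insert these bounds into
$$
\nabla Q_n-\nabla f_n=(\partial\bar\theta_n-\partial\theta_n)'\nabla\ell_n(\bar\theta_n)+(\partial\theta_n)'[\nabla\ell_n(\bar\theta_n)-\nabla\ell_n(\vartheta_n)],
$$
and use $\tilde\beta_n-\beta_0=O_p(n^{-1/2})$. ∎

The last lemma is deterministic. Let $\mathcal C\ni0$ be compact and convex. Let $f\in C^2(\mathcal C)$ and $q\in C^1(\mathcal C)$. Suppose that $\nabla f(0)=0$ and that, on $\mathcal C$,
$$
\|\nabla^2f\|\le L,\qquad f(u)-f(0)\ge\mu\|u\|^2,\qquad \|\nabla q(u)-\nabla f(u)\|\le\epsilon(\|u\|+\rho),
$$
where $0<\mu\le L$ and $\epsilon,\rho>0$. Let $u_s\in\mathcal C$ be line-search iterates for $q$, and suppose $\|\nabla f(u_s)\|\ge\mu\|u_s\|$ for all $s$.

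**Lemma B.3.** *There are constants $A$, $C$ and $\epsilon_0$, depending only on $\mu$, $L$, the dimension and diameter of $\mathcal C$, and the constants of the routine, with the following property. Let $r=A\epsilon\rho\le1/2$ and $\epsilon\le\epsilon_0$. Suppose that either*

*(a) the routine is LS; or*

*(b) the routine is QN, $\nabla^2f\succeq\mu I$, $\nabla^2f$ is $L$-Lipschitz, and $\epsilon^2\log(1/r)\le\epsilon_0$.*

*Then, unless the routine stops earlier, $\|u_s\|<r$ for some $s\le C\log(1/r)$. All later iterates have norm at most $Cr$.*

*Proof.* **One step.** Put $\bar\epsilon=\epsilon+1/A$, which we may take as small as we wish. The gradient error is at most $\bar\epsilon\max(\|u\|,r)$. Integrating from $0$ to $u$ gives
$$
|q(u)-q(0)-f(u)+f(0)|\le\bar\epsilon\|u\|\max(\|u\|,r).
$$
Let $E_s=q(u_s)-q(0)$, and take $\bar\epsilon\le\mu/2$. If $\|u_s\|\ge r$, then
$$
\tfrac\mu2\|u_s\|^2\le E_s\le L\|u_s\|^2,\qquad \|g_s\|\ge\tfrac\mu2\|u_s\|. \tag{B.3}
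$$
If $\|u_s\|<r$, then $E_s\le Lr^2$. Since $E_s$ decreases, $\|u_j\|\le C\max(\|u_s\|,r)$ for all $j\ge s$. This proves the last assertion.

Suppose $\|u_s\|\ge r$. Write $y_s=\Gamma_sp_s+e_s$, where $\Gamma_s$ is the average of $\nabla^2f$ along the step. Then
$$
\|e_s\|\le C\epsilon(\|u_s\|+\rho)\le C\bar\epsilon\|u_s\|. \tag{B.4}
$$
The second Wolfe condition gives
$$
(1-a_2)\|g_s\|\cos_s\le y_s'p_s/\|p_s\|\le L\|p_s\|+C\bar\epsilon\|u_s\|.
$$
Combine this with (B.3) and the first Wolfe condition. For a suitable constant $C_1$, whenever $\cos_s\ge C_1\bar\epsilon$ we get
$$
\|p_s\|\ge c\,\cos_s\|u_s\|,\qquad E_{s+1}\le(1-c\cos_s^2)E_s. \tag{B.5}
$$
In case (a), one step in every $s_0$ has $\cos_s\ge1/\bar\kappa$. The conclusion follows from (B.3) and (B.5).

**The BFGS potential.** BFGS and (A.1) are invariant under linear changes of variables. At the cost of bounded factors in the constants, we may therefore suppose $\nabla^2f(0)=I$.

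Let $\psi_s=\operatorname{tr}H_s-\log\det H_s$, which is positive. Put $m_s=y_s'p_s/\|p_s\|^2$ and $\xi_s=\|H_sp_s\|^2/(p_s'H_sp_s)$. The update satisfies
$$
\operatorname{tr}H_{s+1}=\operatorname{tr}H_s-\xi_s+\frac{\|y_s\|^2}{y_s'p_s},\qquad
\frac{\det H_{s+1}}{\det H_s}=\frac{m_s}{\xi_s\cos_s^2}.
$$
Using $\log\xi_s\le\xi_s-1$ and $-\log m_s\le1/m_s-1$, we obtain
$$
\psi_{s+1}-\psi_s\le\frac{\|y_s-p_s\|^2}{y_s'p_s}+\log\cos_s^2. \tag{B.6}
$$

**Bounding the potential.** Fix $\bar\psi>\psi_0$, to be chosen below. Let $S$ be the first index at which $\|u_S\|<r$, or $\psi_S>\bar\psi$, or the routine stops. Constants that depend on $\bar\psi$ are marked as such.

For $s<S$ the condition number of $H_s$ is bounded, so $\cos_s\ge c(\bar\psi)$. Take $\bar\epsilon$ small in terms of $\bar\psi$. Then (B.5) applies, and (B.4) gives $\|e_s\|\le\frac\mu2\|p_s\|$. Hence $y_s'p_s\ge\frac\mu2\|p_s\|^2$. Since $\|\Gamma_s-I\|\le C\|u_s\|$, inequality (B.6) yields
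$$
\psi_{s+1}-\psi_s\le C\|u_s\|^2+C\|e_s\|^2/\|p_s\|^2+\log\cos_s^2. \tag{B.7}
$$

The first two terms on the right are bounded by a constant that does not depend on $\bar\psi$. Summing gives $\sum_{j<s}\log\cos_j^2\ge-\psi_0-Cs$ for $s\le S$. By the arithmetic–geometric mean inequality, $\sum_{j<s}\cos_j^2\ge cs$. So (B.3) and (B.5) give
$$
\|u_s\|^2\le Ce^{-cs}\quad(s<S),\qquad S\le C\log(1/r),
$$
with constants that do not depend on $\bar\psi$.

For $s<S$ we also have $E_{s+1}\le(1-c(\bar\psi))E_s$ and $E_s\ge\mu r^2/2$. Hence $\sum_{s<S}\|u_s\|^{-2}\le C(\bar\psi)r^{-2}$. By (B.4) and (B.5),
$$
\sum_{s<S}\frac{\|e_s\|^2}{\|p_s\|^2}\le C(\bar\psi)\,\epsilon^2\sum_{s<S}\Big(1+\frac{\rho^2}{\|u_s\|^2}\Big)\le C(\bar\psi)\big[\epsilon^2\log(1/r)+A^{-2}\big].
$$
Sum (B.7) again, now dropping the logarithms. This gives
$$
\psi_S\le\psi_0+C_2+C(\bar\psi)(\epsilon_0+A^{-2}),
$$
where $C_2$ does not depend on $\bar\psi$. Choose $\bar\psi=\psi_0+C_2+1$, and then take $A$ large and $\epsilon_0$ small. Then $\psi_S\le\bar\psi$. So either $\|u_S\|<r$ or the routine has stopped. ∎

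### B.2 Proofs of the theorems

*Proof of Theorem 4.1.* Suppose first that Assumption O holds. The stationary point $\beta_0$ is isolated. By compactness there is a $q_1>q_0$ such that $B_1=\{Q\le q_1\}$ lies in $\operatorname{int}B$ and contains no other stationary point.

For some $\mu>0$, w.p.a.1,
$$
\|\nabla f_n(\beta)\|\ge\mu\|\beta-\tilde\beta_n\|\ \text{ on }B_1,\qquad f_n(\beta)-f_n(\tilde\beta_n)\ge\mu\|\beta-\tilde\beta_n\|^2\ \text{ on }B. \tag{B.8}
$$
Near $\beta_0$ these follow from convergence of the Hessian. Elsewhere they follow from uniform convergence of $\nabla f_n$ and $f_n$. Together with (B.2), the first bound gives, w.p.a.1,
$$
\|\beta-\tilde\beta_n\|\le\frac2\mu\big(\|\nabla Q_n(\beta)\|+\hat\epsilon_nn^{-1/2}\big)\quad\text{on }B_1. \tag{B.9}
$$

Assumption O always holds when $q_0$ is close enough to $Q(\beta_0)$. Since $\hat\beta_n$ is consistent and $\nabla Q_n(\hat\beta_n)=0$ w.p.a.1, (B.9) gives $\hat\beta_n-\tilde\beta_n=O_p(\epsilon_nn^{-1/2})$ in all cases. Both assertions now follow from (B.1), Lemma B.1 and (B.9). ∎

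*Proof of Theorem 4.2.* Since $Q_n\to_pQ$ uniformly, w.p.a.1 every descent sequence started in $B_0$ stays in $B_1$.

(i) The function $Q_n$ is $C^2$. By the two facts in Appendix A, LS and TR meet their stopping rules after finitely many steps. Inequality (B.9) bounds the terminal error.

(ii) Apply Lemma B.3(a) in the variable $u=\beta-\tilde\beta_n$, with $q=Q_n$, $f=f_n$, $\epsilon=\hat\epsilon_n$ and $\rho=n^{-1/2}$. Its hypotheses hold w.p.a.1 by (B.2) and (B.8). Here $r=O_p(\epsilon_nn^{-1/2})$ and $\log(1/r)\le C\log n$. An earlier stop is covered by (B.9). When $\|u_s\|<r$, the gradient is at most $Cr$. This is below $c_n$ w.p.a.1 if $n^{1/2}c_n/\epsilon_n\to\infty$.

(iii) The Hessian of $Q$ is positive definite on a compact convex neighborhood $\mathcal C$ of $B_0$. Take $q_1$ so close to $q_0$ that $B_1\subset\mathcal C$. On $\mathcal C$, w.p.a.1, $\nabla^2f_n$ is uniformly positive definite and has a bounded Lipschitz constant. Since $\hat\epsilon_n^2\log n\to_p0$, Lemma B.3(b) applies. The rest is as in (ii). ∎

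## Appendix C. Proofs of Lemma B.1 and Proposition 4.1

By L2, each of $|K(u)-\mathbf 1\{u\ge0\}|$, $(1+|u|)|\dot K(u)|$ and $(1+|u|)|\ddot K(u)|$ is at most $C\chi(u)$. Put $X=\lambda+\sum_s\chi(\nu_s/\lambda)$, which is bounded. The product rule gives
$$
\|t\|\le CF,\qquad \|\partial t\|+\|\partial_\lambda t\|\le C\lambda^{-1}FX,\qquad \|t(z;\beta,\lambda)-t(z;\beta,0)\|\le CFX. \tag{C.1}
$$
With the integrable function $\Psi^*(x)=\bar\Psi(x)+\mathbb E[\Psi\mid x]$, L3 gives
$$
\mathbb E[X\mid x]\le C\lambda,\qquad \mathbb E[\Psi X\mid x]\le C\lambda\Psi^*(x). \tag{C.2}
$$

On $B\times\Lambda_n$, both $t$ and $\partial t$ are Lipschitz in $(\beta,\lambda)$ with constant $C\lambda_n^{-2}F^2$. By R4, every supremum in this appendix may therefore be replaced by a maximum over a net with polynomially many points, at a cost of $O_p(n^{-1})$.

We also use a standard consequence of symmetrization and Hoeffding's inequality. If $f_1,\dots,f_J$ are functions of i.i.d. observations with common envelope $\bar f$, then
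$$
\mathbb E\max_{j\le J}\Big|\frac1n\sum_i(f_j-\mathbb Ef_j)\Big|\le C\|\bar f\|_2\Big(\frac{\log 2J}n\Big)^{1/2}. \tag{C.3}
$$

*Proof of Lemma B.1.* For bounded $M$, the bound on $\Delta_n$ follows from (C.3).

Otherwise, apply (C.3) to $\mathbb E[t\mid x]$, and treat the remainder conditionally on the $x_i$. We have $\|t\|\le C(1+\|x\|)^2(1+\|\eta\|)^2$. By L4 and the Marcinkiewicz–Zygmund and Minkowski inequalities, for each $j\ge2$ the conditional $L^j$ norm of $n^{-1}\sum_i(t-\mathbb E[t\mid x_i])$ is at most
$$
C_jn^{-1/2}\Big[\frac1n\sum_i(1+\|x_i\|)^4\Big]^{1/2}=O_p(n^{-1/2}).
$$
Maximizing over $m$ and the net costs a factor $n^{C/j}$. Take $j$ large.

Next put $\mathbb T_n^m(\lambda)=n^{1/2}(T_n^m-T)(\beta_0,\lambda)$. By (C.1) and (C.2), $\mathbb E\|\partial_\lambda t\|^2\le C/\lambda$. Also, $t(z;\beta_0,\cdot)$ is almost surely continuous at zero. Integrating the derivative and using Minkowski's inequality gives
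$$
\Big\|\sup_{\lambda\le\bar\lambda}\|\mathbb T_n^m(\lambda)-\mathbb T_n^m(0)\|\Big\|_2\le C\bar\lambda^{1/2}.
$$
In particular, $M^{-1}\sum_m\sup_\lambda\|\mathbb T_n^m(\lambda)\|^2=O_p(1)$. Since $\Delta_n\to_p0$, we may expand $h$ to second order for all $m$ at once. With R4 and $t_i^m=t(z_i^m;\beta_0,0)$, this gives
$$
Z_n=\dot h_0\,n^{-1/2}\sum_{i=1}^n\Big(\frac1M\sum_{m=1}^Mt_i^m-t_i^0\Big)+o_p(1).
$$
The summands are i.i.d., with mean zero and variance $(1+M^{-1})\mathbb E\operatorname{var}(t\mid x)$. If $M_\infty<\infty$, apply the central limit theorem. If $M_\infty=\infty$, first replace the inner average by $\mathbb E[t\mid x_i]$, at an $L^2$ cost of $O(M^{-1/2})$. ∎

*Proof of Proposition 4.1.* Let $\xi$ be either a coordinate of $\partial t$ or the norm $\|\partial t\|$. We claim that
$$
\sup_{B\times\Lambda_n}\Big|\frac1N\sum_{i,m}\xi(z_i^m)-\mathbb E\xi\Big|=O_p(\epsilon_n). \tag{C.4}
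$$

By (C.1), (C.2) and the Cauchy–Schwarz inequality,
$$
\mathbb E[|\xi|\mid x]\le C\Psi^*(x)^{1/2},\qquad \mathbb E[\xi^2\mid x]\le C\Psi^*(x)/\lambda .
$$
So (C.3) bounds $n^{-1}\sum_i\mathbb E[\xi\mid x_i]-\mathbb E\xi$ by $O_p((\log n/n)^{1/2})$ on the net. It remains to treat the conditionally centered sum.

We have $N\,\mathbb P(F>\tau_n)\le\mathbb E[e^{\varphi(F)}\mathbf 1\{F>\tau_n\}]\to0$. Truncation at $F\le\tau_n$ therefore changes no summand, w.p.a.1. By Cauchy–Schwarz, it changes the average conditional mean by at most
$$
C\lambda^{-1/2}\Big[\frac1n\sum_i\Psi^*(x_i)\Big]^{1/2}\Big[\frac1n\sum_i\mathbb P(F>\tau_n\mid x_i)\Big]^{1/2}=O_p((N\lambda_n)^{-1/2}).
$$

Let $\tilde\xi=\lambda\xi\mathbf 1\{F\le\tau_n\}$. Then $|\tilde\xi|\le C_0F$ and $\tilde\xi^2\le CF^2X$. For $0<\alpha\le\alpha_n:=a\log N/(C_0\tau_n)$, concavity of $\varphi$ gives $\alpha|\tilde\xi|\le a\varphi(F)$. Using $e^u\le1+u+u^2e^{|u|}$ and (C.2),
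$$
\mathbb E[e^{\pm\alpha\tilde\xi}\mid x]\le\exp\{\pm\alpha\mathbb E[\tilde\xi\mid x]+C\alpha^2\lambda\Psi^*(x)\}.
$$

The event $n^{-1}\sum_i\Psi^*(x_i)\le A$ has probability close to one when $A$ is large. On this event,
$$
\mathbb P\Big\{\Big|\sum_{i,m}(\tilde\xi-\mathbb E[\tilde\xi\mid x_i])\Big|>N\lambda u\ \Big|\ x_1,\dots,x_n\Big\}\le2\exp\{-N\lambda(\alpha u-CA\alpha^2)\}.
$$
Choose
$$
\alpha=\min\Big\{\alpha_n,\Big(\frac{\log n}{N\lambda_n}\Big)^{1/2}\Big\},\qquad u=CA\alpha+\frac{D\log n}{\alpha N\lambda_n}=O(\epsilon_n).
$$
The bound is then at most $2n^{-D\delta^k}$. A union bound over the net, with $D$ large, proves (C.4).

Finally, $\mathbb E\,\partial t=\partial T$ for $\lambda>0$, by dominated convergence. Hence $\partial\bar\theta_n-\partial\theta_n$ is a linear combination, over the bandwidths $\lambda_{nr}$, of
$$
\dot h(T)\Big[\frac1M\sum_m\partial T_n^m-\partial T\Big]+\frac1M\sum_m[\dot h(T_n^m)-\dot h(T)]\,\partial T_n^m .
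$$
The first term is $O_p(\epsilon_n)$ by (C.4). The second is at most $C\Delta_nN^{-1}\sum_{i,m}\|\partial t\|$, which is $O_p(n^{-2/5}(1+\epsilon_n))$ by (C.4) and Lemma B.1. ∎

## Appendix D. Proofs of Theorems 4.3 and 4.4

Assumption S holds throughout this appendix. Write $e_n=\bar\theta_n-\theta_n$ and $\bar T_n=M^{-1}\sum_{m\ge1}T_n^m$. All balls are contained in $B$ and have radius at most one.

### D.1 Local increments

For a sufficiently large fixed integer $j$, define
$$
\Xi(z;b,\rho)=(1+\|z\|)^j\Big[\rho+\sum_s\chi(\nu_s(z;b)/\rho)\Big].
$$
Integrating over $\eta$ in the direction of its coefficient vector gives
$$
\mathbb E[\Xi+\Xi^2\mid x]\le C\rho(1+\|x\|)^{2j}.
$$

For $\|u\|\le\rho$ and $\lambda\in[0,1]$,
$$
\|t(z;b+u,\lambda)-t(z;b,\lambda)\|\le\Omega(z;b,\rho):=C\frac\rho{\rho\vee\lambda}\,\Xi(z;b,\rho\vee\lambda). \tag{D.1}
$$
To see this, note that each index moves by at most $C\rho\|z\|$, and that $\chi(u+w)\le(1+|w|)^2\chi(u)$. If $\lambda\ge\rho$, apply the mean value theorem. If $\lambda<\rho$, compare each kernel with its indicator, which can change only if $|\nu_s(z;b)|\le C\rho\|z\|$. It follows that $\mathbb E[\Omega+\Omega^2\mid x]\le C\rho(1+\|x\|)^{2j}$.

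We use the bracketing inequality of van der Vaart (1998, Corollary 19.35). For a class $\mathcal F$ with envelope $\bar f$ and i.i.d. observations,
$$
\mathbb E\sup_{f\in\mathcal F}\Big|\frac1n\sum_i(f-\mathbb Ef)\Big|\le\frac C{n^{1/2}}\int_0^{\|\bar f\|_2}\sqrt{1+\log N_{[\,]}(e,\mathcal F,L^2)}\,de. \tag{D.2}
$$

Let $D_r(b,u)=(\bar T_n-T)(b+u,\lambda_{nr})-(\bar T_n-T)(b,\lambda_{nr})$.

**Lemma D.1.** *Let $\mathbb P'$ keep the law of the $x_i$. Given the $x_i$, let it draw the simulated shocks independently, from a conditional law whose density relative to the original law is at most $1+\kappa$. Then*
$$
\mathbb E'\sup_{\|u\|\le\rho}\|D_r(b,u)-\mathbb E'D_r(b,u)\|\le C(1+\kappa)\big[(\rho/N)^{1/2}+\rho n^{-1/2}\big].
$$

*Proof.* Treat $(x_i,\eta_i^1,\dots,\eta_i^M)$ as one observation. The average over $m$ of $\Omega(z_i^m;b',\rho')$ has squared $L^2(\mathbb P')$ norm at most $C(1+\kappa)^2(\rho'/M+\rho'^2)$.

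Put $\sigma=(1+\kappa)(\rho/M+\rho^2)^{1/2}$. By (D.1), the class of increments has an envelope of norm at most $C\sigma$. For $e\le1$, covering the ball by $(3/e)^d$ balls of radius $e\rho$ gives brackets of size $Ce^{1/2}\sigma$. So the integral in (D.2) is at most $C\sigma$. ∎

To pass from $\bar T_n$ to $\bar\theta_n$, let $\bar h_r(b,u)$ be the average of $\dot h$ over the segment from $T(b,\lambda_{nr})$ to $T(b+u,\lambda_{nr})$. The corresponding average for each $T_n^m$ differs from $\bar h_r$ by at most $C\Delta_n$. Hence, w.p.a.1, for all $b$ and $\|u\|\le\rho$,
$$
\Big\|e_n(b+u)-e_n(b)-\sum_rw_r\bar h_r(b,u)D_r(b,u)\Big\|\le C\Delta_n\bar\Omega_n(b). \tag{D.3}
$$
Here $\bar\Omega_n(b)$ is $N^{-1}\sum_{i,m}\Omega(z_i^m;b,\rho)$, summed over the bandwidths $\lambda_{nr}$. Its expectation under $\mathbb P'$ is at most $C(1+\kappa)\rho$.

### D.2 Existence of local wells

The next lemma finds a small ball on whose boundary the simulation error, in direction $v$, exceeds its value at the center. We first create such a ball by tilting the law of the shocks. We then show that the tilt cannot be detected when its location is random.

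**Lemma D.2.** *Suppose J$(\beta_*,v)$ holds, with $\beta_*\in\operatorname{int}B$. There are constants $c_*,C_*>0$ with the following property.*

*Let $b_n\to\beta_*$, $R_n\to0$, $\rho_n\to0$ and $\kappa_n=O(1)$ be deterministic. Suppose $\rho_n\ge C_*\lambda_n$ and $\liminf n^{1/3}\kappa_n>0$, and put $I_n=N\rho_n\kappa_n^2$. Let $\mathcal E_n$ be the event that some $b$ with $\|b-b_n\|\le R_n$ satisfies, for all $\|u\|=\rho_n$,*
$$
v'[e_n(b+u)-e_n(b)]\ge c_*\kappa_n\rho_n,\qquad \|e_n(b+u)-e_n(b)\|\le C_*\kappa_n\rho_n. \tag{D.4}
$$

*(a) If $I_n\to\infty$ and $I_ne^{C_*I_n}\rho_n/R_n\to0$, then $\mathbb P(\mathcal E_n)\to1$.*

*(b) If $R_n=0$, $\kappa_n\le1$ and $C_*\le I_n=O(1)$, then $\liminf\mathbb P(\mathcal E_n)>0$.*

*Proof.* We drop the subscript $n$ from $\rho$, $\kappa$ and $R$, and write $\dot h_*=\dot h[T(\beta_*,0)]$.

**Step 1: marginal individuals.** Use Condition J and compactness of the unit sphere. They give finitely many indices $s_l$, signs $\sigma_l$, and small balls $\mathcal V_l$ centered at points $z^\circ_l$ supplied by Condition J. For some $c\in(0,1)$ and all $b$ near $\beta_*$, these have the following properties.

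1. On $\mathcal V_l$, the indices $\nu_s$ with $s\ne s_l$ are bounded away from zero, and $\sigma_lv'J_{s_l}(z;\beta_*)\ge c$.
2. For each unit vector $u$ there is an $l$ with $\sigma_lu'\nabla\nu_{s_l}(z;b)\ge c$ on $\mathcal V_l$. Every $l$ serves in this way for some unit vector $u_l$.

Let $\pi_b(z)$ be the indicator that, for some $l$, $z\in\mathcal V_l$ and $-\rho<\sigma_l\nu_{s_l}(z;b)<0$. Then $\mathbb E[\pi_b\mid x]\le C\rho$. Define
$$
m_b(u)=\mathbb E\big[\pi_b(z)\{t(z;b+u,0)-t(z;b,0)\}\big].
$$

If $\pi_b(z)=1$, moving from $b$ to $b+u$ can switch only the indicator $s_l$. By property 1, such a switch raises $v'\dot h_*t$ by at least $c/2$. Any other change in $t$ is $O(\rho)$.

Let $\|u\|=\rho$, and choose $l$ for $u/\rho$ as in property 2. The switch then occurs for all $z\in\mathcal V_l$ with $-c\rho<\sigma_l\nu_{s_l}(z;b)<0$. This set has probability at least a constant times $\rho$, because the covariate part of $z_l^\circ$ is in the support of $x$ and the Gaussian density is bounded below near its shock part. Consequently, for some $c_1>0$ and large $n$,
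$$
v'\dot h_*m_b(u)\ge c_1\rho,\qquad \|m_b(u)\|\le C\rho\qquad(\|u\|=\rho). \tag{D.5}
$$

**Step 2: the tilted law.** Define $\mathbb P_b$ by the likelihood ratio
$$
\mathcal L_b=\prod_{i=1}^n\prod_{m=1}^M\big\{1+\kappa\,(\pi_b(z_i^m)-\mathbb E[\pi_b\mid x_i])\big\}.
$$
For large $n$ the factors are positive, and $\mathbb P_b$ is a law of the kind allowed in Lemma D.1. By (C.1), (C.2) and (D.1),
$$
\|\mathbb E_bD_r(b,u)-\kappa m_b(u)\|\le C\kappa(\lambda_n+\rho^2)\qquad(\|u\|\le\rho).
$$

For a small constant $c_0$, let $\mathcal A_b$ be the event that
$$
\max_r\sup_{\|u\|\le\rho}\|D_r(b,u)-\kappa m_b(u)\|\le c_0\kappa\rho\quad\text{and}\quad\bar\Omega_n(b)\le\rho\log n .
$$
If $C_*$ is large enough, Lemma D.1 and Markov's inequality give, uniformly in $b$,
$$
\mathbb P_b(\mathcal A_b^c)\le C(1+\kappa)I_n^{-1/2}+o(1). \tag{D.6}
$$

Under $\mathbb P$, Lemma B.1 gives $\Delta_n\log n=o_p(\kappa)$. Also, $\bar h_r\to\dot h_*$ uniformly, and $\sum_rw_r=1$. Fix $c_0$ small relative to $c_1$. Then (D.3) and (D.5) show that, outside a single event of vanishing $\mathbb P$-probability, $\mathcal A_b$ implies (D.4) for every $b$. It therefore suffices to bound $\mathbb P(\bigcup_b\mathcal A_b)$ from below.

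**Step 3: removing the tilt.** Conditioning on the $x_i$ gives
$$
\mathbb E\mathcal L_b\mathcal L_{b'}=\mathbb E\prod_i\big[1+\kappa^2\operatorname{cov}(\pi_b,\pi_{b'}\mid x_i)\big]^M\le\mathbb Ee^{Y_{bb'}},
$$
where
$$
Y_{bb'}=\kappa^2M\sum_i\mathbb E[\pi_b\pi_{b'}\mid x_i]\in[0,CI_n].
$$

For (b), take $b=b_n$. By (D.6), $\mathbb P_b(\mathcal A_b)\ge1/2$ eventually, if $C_*$ is large enough. The Cauchy–Schwarz inequality gives
$$
\mathbb P(\mathcal A_b)\ge\mathbb P_b(\mathcal A_b)^2/\mathbb E\mathcal L_b^2\ge e^{-CI_n}/4 .
$$

For (a), let $\Pi$ be uniform on the ball of radius $R$ about $b_n$, and put $\bar{\mathcal L}=\int\mathcal L_b\,\Pi(db)$. Fix $z\in\mathcal V_l$. By property 2, the set of $b'$ with $|\nu_{s_l}(z;b')|<\rho$ meets each line parallel to $u_l$ in a set of length at most $C\rho$. Hence $\int\pi_{b'}(z)\,\Pi(db')\le C\rho/R$ for all $z$. Since $e^Y\le1+Ye^{CI_n}$ for $0\le Y\le CI_n$,
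$$
\mathbb E\bar{\mathcal L}^2\le1+CI_ne^{CI_n}\rho/R\to1 .
$$
So the mixture $\int\mathbb P_b\,\Pi(db)$ approaches $\mathbb P$ in total variation. By (D.6), the event $\bigcup_b\mathcal A_b$ has probability tending to one under the mixture, and hence under $\mathbb P$. ∎

### D.3 Proofs of the theorems

If $Q_n(b+u)>Q_n(b)$ for all $\|u\|=\rho_n$, then $Q_n$ has a local minimizer within $\rho_n$ of $b$. We verify this inequality in each case.

*Proof of Theorem 4.3.* (i) Pass to a subsequence along which $N\lambda_n\le A\log n$. Put
$$
\rho_n=C_*A\log n/N,\qquad R_n=n^{-1/2}/\log n .
$$
Choose a constant $\kappa\in(0,1]$ so small that $C_*I_n\le\frac14\log n$. The conditions of Lemma D.2(a) then hold.

Let $u_0=-(G'UG)^{-1}G'U\zeta$, so that $U(\zeta+Gu_0)=v$ and $G'v=0$. Fix a unit vector $u_1$ and a small $\varepsilon>0$. Apply Lemma D.2 at each of the two centers
$$
b_n^\pm=\beta_0+n^{-1/2}(u_0\pm\varepsilon u_1).
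$$
We obtain, w.p.a.1, two points $b^\pm$ that satisfy (D.4).

Now use Lemma D.1 with $\kappa=0$ and radius $Cn^{-1/2}$, together with (D.3). Uniformly over $\|b-\beta_0\|\le Cn^{-1/2}$,
$$
n^{1/2}[\bar\theta_n(b)-\hat\theta_n]=Z_n+Gn^{1/2}(b-\beta_0)+o_p(1).
$$
Since $\zeta$ is in the support of the limit of $Z_n$, the event $\|Z_n-\zeta\|<\varepsilon$ has probability bounded away from zero. On this event,
$$
\big\|n^{1/2}\nabla\ell_n[\bar\theta_n(b^\pm)]-v\big\|\le C\varepsilon+o_p(1).
$$

The function $\ell_n$ is convex near $\theta_0$ w.p.a.1. Also, $\theta_n(b+u)-\theta_n(b)=Gu+o(\rho_n)$ and $v'G=0$. So for $b=b^\pm$ and $\|u\|=\rho_n$,
$$
\begin{aligned}
n^{1/2}[Q_n(b+u)-Q_n(b)]&\ge n^{1/2}\nabla\ell_n[\bar\theta_n(b)]'[\bar\theta_n(b+u)-\bar\theta_n(b)]\\
&\ge[c_*\kappa-C\varepsilon-o_p(1)]\rho_n .
\end{aligned}
$$
This is positive when $\varepsilon$ is small. Thus $Q_n$ has two local minimizers in $B_0$ that are $(2\varepsilon-o(1))n^{-1/2}$ apart. One of them is at least $\varepsilon n^{-1/2}/2$ from $\hat\beta_n$.

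(ii) Let $v=\nabla\ell[\theta(\beta_*)]$. Choose a constant $\kappa$ with $c_*\kappa>\|\nabla Q(\beta_*)\|$. Put $b_n=\beta_*$, $R_n=n^{-1/2}$ and $\rho_n=C_*a_0\log n/N$, with $a_0$ so small that $C_*I_n\le\frac14\log n$.

Lemma D.2(a) supplies a point $b$ w.p.a.1. By the mean value theorem, uniformly over $\|u\|=\rho_n$,
$$
\begin{aligned}
Q_n(b+u)-Q_n(b)&=(v+o_p(1))'[\bar\theta_n(b+u)-\bar\theta_n(b)]\\
&\ge[c_*\kappa-\|\nabla Q(\beta_*)\|-o_p(1)]\rho_n ,
\end{aligned}
$$
which is positive w.p.a.1. ∎

*Proof of Theorem 4.4.* Let $Q_n^\circ=\ell\circ\theta_n$. This function is deterministic and converges to $Q$ in $C^2$. Let $\beta_*\ne\beta_0$ be a stationary point of $Q$ in $B_0$. Since it is nondegenerate, $Q_n^\circ$ has a stationary point $b_n\to\beta_*$, and
$$
\|\nabla Q_n^\circ(\beta)\|\ge c\|\beta-b_n\| \tag{D.7}
$$
on a fixed neighborhood of $\beta_*$.

(i) Under Assumption S, L3 holds with $\varphi(u)=p\log(1+u)$ for every $p$. So (4.1) holds, and $\nabla Q_n\to_p\nabla Q$ uniformly.

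As in the proof of Theorem 4.2, TR stops inside a slightly larger level set, which we may take to contain no additional stationary points of $Q$. Its terminal value is therefore within $o_p(1)$ of one of the finitely many stationary points in $B_0$. Near $\beta_0$, Theorem 4.1 applied to a small level set gives the result. It remains to exclude a neighborhood of each $\beta_*$.

Let $\lambda$ be one of the $\lambda_{nr}$, and let $\rho\ge\lambda$. For $\|\beta-b_n\|\le\rho$ and $l\in\{1,2,3\}$, the product rule gives
$$
\|\partial^lt(z;\beta,\lambda)\|\le C\lambda^{-l}\,\Xi(z;b_n,\rho).
$$
For $l\in\{1,2\}$, this provides an envelope for $\partial^lt$ of norm at most $C\lambda^{-l}\rho^{1/2}$. It also provides $(3\rho/(e\lambda))^d$ brackets of size $Ce\lambda^{-l}\rho^{1/2}$, for each $e\le1$. By (D.2),
$$
\mathbb E\sup_{\|\beta-b_n\|\le\rho}\|\partial^lT_n^m-\partial^lT\|\le C\lambda^{-l}\Big(\frac{\rho\log(3\rho/\lambda)}n\Big)^{1/2}. \tag{D.8}
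$$

Take $l=1$ and $\rho=2^j\lambda_n$ for $j\ge0$. After division by $\rho$, the bound is at most $C(n\lambda_n^3)^{-1/2}2^{-j/2}(j+1)^{1/2}$, which is summable in $j$. Since $M$ is bounded and $\Delta_n+n^{-1/2}=o_p(\lambda_n)$, the chain rule gives, uniformly near $\beta_*$,
$$
\|\nabla Q_n(\beta)-\nabla Q_n^\circ(\beta)\|\le o_p(1)\max(\lambda_n,\|\beta-b_n\|).
$$
By (D.7) and $c_n=o(\lambda_n)$, w.p.a.1 every point near $\beta_*$ with $\|\nabla Q_n\|\le c_n$ lies within $\lambda_n$ of $b_n$.

Now take $\rho=\lambda_n$ in (D.8). For $l=2$ the bound is $O((n\lambda_n^3)^{-1/2})$, and for $l=1$ it is smaller. So $\nabla^2Q_n\to_p\nabla^2Q(\beta_*)$ uniformly on that ball. The limit has a negative eigenvalue, so w.p.a.1 TR cannot stop there.

(ii) Pass to a subsequence along which $n\lambda_n^3\le A$. Put
$$
\rho_n=C_*(A/n)^{1/3},\qquad \kappa_n=A_1\rho_n,\qquad R_n=0,
$$
where $A_1$ is a large constant. Then $I_n=MC_*^3AA_1^2$. Lemma D.2(b) shows that, with probability bounded away from zero, (D.4) holds at $b=b_n$ with $v=\nabla\ell[\theta(\beta_*)]$.

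Write
$$
\bar\theta_n(b_n+u)=\theta_n(b_n+u)+e_n(b_n)+[e_n(b_n+u)-e_n(b_n)].
$$
Here $e_n(b_n)=O_p(n^{-2/5})$ and $\nabla\ell_n-\nabla\ell=O_p(n^{-1/2})$, and both are $o_p(\rho_n)$. Apply the mean value theorem, first to the bracketed term and then to the change in $\theta_n$. On the event (D.4), uniformly over $\|u\|=\rho_n$,
$$
Q_n(b_n+u)-Q_n(b_n)=Q_n^\circ(b_n+u)-Q_n^\circ(b_n)+v'[e_n(b_n+u)-e_n(b_n)]+o_p(\rho_n^2).
$$
Since $\nabla Q_n^\circ(b_n)=0$, the right side is at least $[c_*A_1-C-o_p(1)]\rho_n^2$, where $C$ does not depend on $A_1$. This is positive for large $A_1$.

The resulting local minimizer converges to $\beta_*$, and so lies in $B_0$ for large $n$. TR, started at that point, stops immediately. Since $\hat\beta_n\to_p\beta_0\ne\beta_*$, TR is not reliable. ∎
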